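\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharpness of the phase transition by induction]{Sharpness of the phase transition for percolation on quasi-transitive graphs by induction on the number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider independent percolation on an arbitrary quasi-transitive graph and give a short proof that, below the percolation threshold, the cluster size has finite expectation and even an exponential moment. This is the theorem of Menshikov and Aizenman \& Barsky, in the generality due to Antunovi\'c \& Veseli\'c. Bond, site, long range and oriented models are all covered. The proof is a single induction on the number of edges. It needs no differential inequality and no coupling, and it uses neither the FKG nor the BK inequality.
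\end{abstract}

\maketitle

\section{Introduction}

In independent percolation every edge, or every vertex, of a graph is retained with probability $p$, and one asks how the components of the resulting random graph, called clusters, change as $p$ grows. There are two natural thresholds. At $p_T$ the expected size of a cluster ceases to be finite, and at $p_H$ infinite clusters begin to appear. The phase transition is called \emph{sharp} if $p_T=p_H$.

Sharpness was established by Menshikov \cite{Men} for graphs of subexponential growth and by Aizenman \& Barsky \cite{AB} for a large class of models on $\ZZ^d$. Antunovi\'c \& Veseli\'c \cite{AV} extended the differential inequalities of \cite{AB} to all quasi-transitive graphs, treating bond, site, long range and oriented percolation. Using the work of Aizenman \& Newman \cite{AN}, they deduced that the subcritical cluster size has an exponential tail.

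Several other proofs are now known. Duminil-Copin, Raoufi \& Tassion \cite{DRT} and Hutchcroft \cite{Hut} rely on the OSSS inequality for decision trees. The two shortest proofs we know of are written for transitive graphs. Duminil-Copin \& Tassion \cite{DT} introduce a third threshold by means of a finite size criterion. Above it they derive a differential inequality from Russo's formula and integrate it, and below it they apply the BK inequality. This gives the finiteness of the expected cluster size; its exponential tail requires a further argument such as that of \cite{AN}. Vanneuville \cite{Van} obtains the exponential tail directly. He adds a random set of marked vertices and conditions the cluster to avoid it. He then explores the conditioned configuration, estimates the conditional probability that the next edge is pivotal, and concludes from a criterion for stochastic domination that the conditioned model dominates percolation with a smaller parameter.

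\medskip

Our proof rests on the following inequality for the cluster $C_x$ of a vertex $x$. If $0<q<p<1$ and $h>0$, then on any graph
\begin{equation}\label{eq:intro}
\inf_z\,\EE_p\big(e^{-h|C_z|}\big)\ \ge\ \frac{q(1-p)}{p(1-q)}
\qquad\Longrightarrow\qquad
\EE_q\big(e^{h|C_x|}\big)\,\EE_p\big(e^{-h|C_x|}\big)\le 1 .
\end{equation}
If the graph is quasi-transitive and its clusters are finite at $p$, the hypothesis holds for small $h$. Sharpness and exponential decay therefore follow at once.

The closest earlier work is \cite{Van}, which in turn draws on Russo \cite{Rus} and Easo \cite{Eas}. From it we take the idea of comparing the parameter $q$ with the parameter $p$ weighted by $e^{-h|C_x|}$, one edge adjacent to the cluster at a time, and of bounding the effect of one edge by the order parameter of \cite{AB}. In fact, Vanneuville's domination lemma, applied to the increasing function $e^{h|C_x|}$, yields \eqref{eq:intro} for bond percolation on transitive graphs, with the larger constant $q/p$ in the hypothesis.

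What is new here is that \eqref{eq:intro} can be proved directly. Once the vertex $x$ is replaced by a finite set, the inequality reproduces itself under the removal of an edge. The marked vertices, the conditioned measure, the pivotal estimate and the stochastic domination all drop out, and the exploration reduces to the choice of one edge in an induction step. We use only independence and the elementary convergence theorems for expectations. Since no estimate involves vertex degrees or sums over edges, the same induction applies to the other models of \cite{AV}.

\medskip

The paper is organized as follows. Section \ref{s:results} fixes the notation and states the results. Section \ref{s:basics} lists the elementary properties of clusters that we need, and Section \ref{s:inequality} contains the induction. Both concern the bond model; the site model is treated in Section \ref{s:site}. The theorems are deduced in Section \ref{s:completion} and extended to long range and oriented percolation in Section \ref{s:general}.

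\section{Notation and results}\label{s:results}

Throughout, $G=(V,E)$ is an infinite, countable, connected graph, and $[x,y]$ is the edge joining the neighbors $x$ and $y$. We call $G$ \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$.

Put $S=E$ in the \emph{bond model} and $S=V$ in the \emph{site model}. Under the measure $\PP_p$, with expectation $\EE_p$, the elements of $S$ are independently \emph{open} with probability $p$ and \emph{closed} otherwise. The \emph{cluster} $C_x$ is the set of vertices joined to $x$ by a path of open edges, respectively of open vertices. Thus $x\in C_x$ in the bond model, whereas in the site model $C_x$ is empty if $x$ is closed. We write $|C_x|$ for its cardinality, with the conventions $e^{-\infty}=0$ and $e^{\infty}=\infty$. The two thresholds
\[
p_T:=\sup\{p\in[0,1];\ \EE_p(|C_x|)<\infty\},\qquad
p_H:=\sup\{p\in[0,1];\ \PP_p(|C_x|=\infty)=0\}
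\]
do not depend on $x$; the reason is recalled in Remarks \ref{rem:vertex} and \ref{rem:vertex-site}. The following two theorems are the main results of \cite{AV}. They hold for both models.

\begin{theorem}\label{thm:main}
If $G$ is quasi-transitive, then $p_T=p_H$.
\end{theorem}

\begin{theorem}\label{thm:decay}
If $G$ is quasi-transitive and $q<p_H$, then $\sup_x\EE_q(e^{h|C_x|})<\infty$ for some $h>0$. Moreover, there is an $\alpha>0$ such that
\[
\PP_q(|C_x|\ge n)\le e^{-\alpha n}\qquad\text{for all }x\in V\text{ and }n\ge n_0,
\]
where $n_0=1$ in the site model and $n_0=2$ in the bond model.
\end{theorem}

In the bond model $n=1$ has to be excluded, because $|C_x|\ge1$ always. The version of these results for long range and oriented percolation is Theorem \ref{thm:general}.

\section{Basic facts}\label{s:basics}

In this section and the next we consider the bond model. For $F\subset S$ and $A\subset V$, let $C^F(A)$ consist of $A$ and of all vertices which can be reached from $A$ along open edges belonging to $F$. This set depends only on the states of the elements of $F$, and it is finite if $A$ and $F$ are. Note that $C_x=C^S(\{x\})$. We abbreviate $A\cup\{y\}$ to $A+y$. An edge $s$ \emph{leaves $A$ towards $y$} if $s=[x,y]$ with $x\in A$ and $y\notin A$.

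\begin{lemma}\label{lem:basic}
Let $F\subset S$ and $A\subset V$.
\begin{itemize}
\item[\upshape a)] For every vertex $z$ we have $C^F(A)\subset C^F(A+z)\subset C^F(A)\cup C_z$.
\item[\upshape b)] If no element of $F$ leaves $A$, then $C^F(A)=A$.
\item[\upshape c)] If $s\in F$ leaves $A$ towards $y$ and $F':=F\setminus\{s\}$, then for every $B\supset A$
\[
C^F(B)=\begin{cases}C^{F'}(B)&\text{if $s$ is closed,}\\ C^{F'}(B+y)&\text{if $s$ is open.}\end{cases}
\]
\item[\upshape d)] If the sets $F_n$ increase to $S$, then $C^{F_n}(\{x\})$ increases to $C_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the open case of c) is not immediate from the definition. In that case $y\in C^F(B)$, so $C^F(B)=C^F(B+y)$. Both endpoints of $s$ lie in $B+y$. Hence a path starting in $B+y$ does not use $s$ after its last visit to this set, and $C^F(B+y)=C^{F'}(B+y)$.
\end{proof}

\begin{remark}\label{rem:vertex}
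Let $x$ and $y$ be neighbors. The set $C_x\cup C_y$ does not depend on the state of $[x,y]$, and it equals $C_x$ if this edge is open. Therefore
\begin{equation}\label{eq:vertex}
\PP_p(|C_x|\ge n)\ge p\,\PP_p(|C_y|\ge n)\qquad\text{for all }n\in\NN\cup\{\infty\}.
\end{equation}
Since $G$ is connected, each of the conditions $\EE_p(|C_x|)<\infty$ and $\PP_p(|C_x|=\infty)=0$ holds either for all $x$ or for none.
\end{remark}

\section{An inequality for the order parameter}\label{s:inequality}

For $h>0$ the \emph{order parameter} of \cite{AB} is
\[
M_x(p,h):=1-\EE_p\big(e^{-h|C_x|}\big).
\]
By bounded convergence,
\begin{equation}\label{eq:limit}
\lim_{h\downarrow0}M_x(p,h)=\PP_p(|C_x|=\infty).
\end{equation}
The next proposition is the implication \eqref{eq:intro}. It assumes no symmetry of $G$.

\begin{proposition}\label{prop:key}
Let $0<q<p<1$ and put $\rho:=\dfrac{q(1-p)}{p(1-q)}\in\,]0,1[$. Suppose that $h>0$ satisfies $1-M_z(p,h)\ge\rho$ for all $z\in V$. Then, for all $x\in V$,
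\[
\EE_q\big(e^{h|C_x|}\big)\le\frac1{1-M_x(p,h)}\le\frac1\rho .
\]
\end{proposition}

\begin{proof}
For finite sets $F\subset S$ and $A\subset V$ define the positive numbers
\[
u_F(A):=\EE_p\big(e^{-h|C^F(A)|}\big),\qquad v_F(A):=\EE_q\big(e^{h|C^F(A)|}\big).
\]
We show by induction on $|F|$ that, for all finite $A\subset V$ and all $z\in V$,
\[
\text{(i)}\quad u_F(A+z)\ge\rho\,u_F(A),\qquad\qquad\text{(ii)}\quad u_F(A)\,v_F(A)\le1 .
\]

Suppose first that no element of $F$ leaves $A$. This covers the case $F=\emptyset$. By Lemma \ref{lem:basic}~b) we have $C^F(A)=A$, so (ii) holds with equality. By Lemma \ref{lem:basic}~a) and the hypothesis,
\[
u_F(A+z)\ge e^{-h|A|}\,\EE_p\big(e^{-h|C_z|}\big)\ge\rho\,u_F(A).
\]

Otherwise choose $s\in F$ which leaves $A$, say towards $y$, and put $F':=F\setminus\{s\}$. The state of $s$ is independent of the states in $F'$. So Lemma \ref{lem:basic}~c) gives, for finite $B\supset A$,
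\begin{equation}\label{eq:recursion}
\begin{aligned}
u_F(B)&=(1-p)\,u_{F'}(B)+p\,u_{F'}(B+y),\\
v_F(B)&=(1-q)\,v_{F'}(B)+q\,v_{F'}(B+y).
\end{aligned}
\end{equation}
Take $B=A+z$ in the first line and apply (i) for $F'$ to both terms. This yields
\[
u_F(A+z)\ge\rho\,\big((1-p)\,u_{F'}(A)+p\,u_{F'}(A+y)\big)=\rho\,u_F(A),
\]
which is (i). Next put $t:=u_{F'}(A+y)/u_{F'}(A)$. Then $t\ge\rho$ by (i) for $F'$, and $t\le1$ by Lemma \ref{lem:basic}~a). From \eqref{eq:recursion} and (ii) for $F'$ we obtain
\[
u_F(A)=(1-p+pt)\,u_{F'}(A),\qquad v_F(A)\le\Big(1-q+\frac qt\Big)\frac1{u_{F'}(A)} .
\]
Thus (ii) follows from
\begin{equation}\label{eq:identity}
(1-p+pt)\Big(1-q+\frac qt\Big)=1-p(1-q)\,\frac{(1-t)(t-\rho)}{t}\le1 ,
\end{equation}
and the induction is complete.

For $A=\{x\}$, (ii) gives $v_F(\{x\})\le1/u_F(\{x\})\le1/\EE_p(e^{-h|C_x|})$. Now let $F$ increase to $S$, and use Lemma \ref{lem:basic}~d) and monotone convergence.
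\end{proof}

\section{Site model}\label{s:site}

Now $S=V$. Let $C^F(A)$ be the set of endpoints of those paths, possibly of length zero, which start in $A$ and whose vertices after the first one are open and belong to $F$. Again this set depends only on the states in $F$, and it is finite if $A$ and $F$ are. As in \cite{AB,AV} we work with the modified cluster $\widetilde C_x:=C^S(\{x\})$, which does not depend on the state of $x$. We have $C_x=\widetilde C_x$ if $x$ is open and $C_x=\emptyset$ otherwise. Consequently
\begin{equation}\label{eq:modified}
C_x\subset\widetilde C_x,\qquad\PP_p(|C_x|\ge n)=p\,\PP_p(|\widetilde C_x|\ge n)\quad\text{for }1\le n\le\infty .
\end{equation}

\begin{remark}\label{rem:vertex-site}
If $x$ and $y$ are neighbors, then $C_y\subset\widetilde C_x$. So \eqref{eq:modified} implies \eqref{eq:vertex}, and the conclusion of Remark \ref{rem:vertex} holds in the site model too.
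\end{remark}

\begin{proposition}\label{prop:site}
In the site model, Lemma \ref{lem:basic}, formula \eqref{eq:limit} and Proposition \ref{prop:key} hold if all clusters, including those in the definition of $M_x$, are replaced by modified clusters. Here a site $s$ is said to leave $A$ towards $y$ if $s=y$, $y\notin A$ and $y$ has a neighbor in $A$.
\end{proposition}

\begin{proof}
As before, only the open case of Lemma \ref{lem:basic}~c) needs a comment. If $y\in F$ is open and has a neighbor in $A\subset B$, then $y\in C^F(B)$, so $C^F(B)=C^F(B+y)$. Cut a path starting in $B+y$ at its last visit to this set. In the remaining path all vertices after the first one differ from $y$. Hence $C^F(B+y)=C^{F'}(B+y)$.

Formula \eqref{eq:limit} is again bounded convergence. The proof of Proposition \ref{prop:key} used only Lemma \ref{lem:basic} and the independence of the states, so it applies word for word.
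\end{proof}

\section{Completion of the proofs of Theorems \ref{thm:main} and \ref{thm:decay}}\label{s:completion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A random variable with finite mean is almost surely finite, so $p_T\le p_H$. Conversely, let $0<q<p_H$. By the definition of $p_H$ there is a $p>q$ at which all clusters are almost surely finite, and $p<1$ because $G$ is infinite and connected. In the site model the modified clusters are then finite as well, by \eqref{eq:modified}.

By \eqref{eq:limit}, $M_z(p,h)\to0$ as $h\downarrow0$, for every $z$. As $M_z$ depends only on the orbit of $z$ and there are finitely many orbits, some $h>0$ satisfies $1-M_z(p,h)\ge\rho$ for all $z$. Proposition \ref{prop:key}, respectively Proposition \ref{prop:site} and the inclusion $C_x\subset\widetilde C_x$, gives
\begin{equation}\label{eq:moment}
\EE_q\big(e^{h|C_x|}\big)\le1/\rho\qquad\text{for all }x\in V.
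\end{equation}
In particular $\EE_q(|C_x|)<\infty$. Hence $p_T\ge p_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The case $q=0$ is trivial. For $q>0$ the first claim is \eqref{eq:moment}, and Markov's inequality gives $\PP_q(|C_x|\ge n)\le e^{-hn}/\rho$.

It remains to remove the prefactor. Put $c:=\max_x\PP_q(|C_x|\ge n_0)$. In the site model $c=q<1$. In the bond model all degrees are finite, since otherwise there would be an infinite cluster at $q$. So every vertex is isolated with positive probability, and again $c<1$. Choose $\lambda\in\,]0,1[$ so small that $c^{1-\lambda}\le\rho^\lambda$. Then, for $n\ge n_0$,
\[
\PP_q(|C_x|\ge n)\le c^{1-\lambda}\big(e^{-hn}/\rho\big)^\lambda\le e^{-\lambda hn}.\qedhere
\]
\end{proof}

\begin{remark}
Proposition \ref{prop:key} also contains the mean field lower bound for the bond model, in the form given in \cite{DT}. If $p_H<q<p<1$, its conclusion fails for every $h>0$, so $\max_zM_z(p,h)>1-\rho$. Letting $h\downarrow0$ and then $q\downarrow p_H$ we get
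\[
\max_z\PP_p(|C_z|=\infty)\ge\frac{p-p_H}{p(1-p_H)} .
\]
\end{remark}

\section{Extension to general bond models}\label{s:general}

We finally turn to the partially oriented long range model of \cite{AB,AV} on a quasi-transitive graph $G$. Now $S$ contains an unoriented edge $[x,y]$ and two oriented edges $[x,y\rangle$ and $[y,x\rangle$ for every pair of distinct vertices. Each $s\in S$ carries a weight $J_s\in[0,\infty[$, and the weights are invariant under the automorphisms of $G$. Under $\PP_\beta$, where $\beta\ge0$, the edges are independently open with probabilities $1-e^{-\beta J_s}$. Paths have to respect orientations, and $C_x$ is the set of vertices which can be reached from $x$ along open edges. Put
\begin{align*}
\beta_T&:=\sup\{\beta;\ \EE_\beta(|C_x|)<\infty\text{ for all }x\},\\
\beta_H&:=\sup\{\beta;\ \PP_\beta(|C_x|=\infty)=0\text{ for all }x\}.
\end{align*}
If all weights are positive, as in \cite{AV}, the argument of Remark \ref{rem:vertex} shows that it is enough to impose these conditions at one vertex. We make no summability assumption on the weights.

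\begin{theorem}\label{thm:general}
We have $\beta_T=\beta_H$. For every $\beta<\beta_H$ there is an $h>0$ such that $\sup_x\EE_\beta(e^{h|C_x|})<\infty$.
\end{theorem}

\begin{proof}
Clearly $\beta_T\le\beta_H$, so it suffices to prove the second claim, and we may assume $\beta>0$. Discard the edges of weight zero. Define $C^F(A)$ as in Section \ref{s:basics}, and say that $s$ leaves $A$ towards $y$ if $y\notin A$ and $s$ can be traversed from a vertex of $A$ to $y$. Lemma \ref{lem:basic} holds with the same proof.

Choose $\beta'>\beta$ at which all clusters are almost surely finite, and put $\rho:=\beta/\beta'<1$. As in Section \ref{s:completion}, there is an $h>0$ with $\EE_{\beta'}(e^{-h|C_z|})\ge\rho$ for all $z$. The probabilities $p_s:=1-e^{-\beta'J_s}$ and $q_s:=1-e^{-\beta J_s}$ satisfy
\[
\rho_s:=\frac{q_s(1-p_s)}{p_s(1-q_s)}=\frac{e^{\beta J_s}-1}{e^{\beta'J_s}-1}\le\rho
\]
by the convexity of the exponential function.

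Now repeat the proof of Proposition \ref{prop:key}, defining $u_F$ by means of $\EE_{\beta'}$ and $v_F$ by means of $\EE_\beta$. The case where no edge leaves $A$ is unchanged. In the other case \eqref{eq:recursion} holds with $p_s,q_s$ in place of $p,q$, and (i) follows as before. Since $\rho_s\le\rho\le t\le1$, formula \eqref{eq:identity} with $p_s,q_s,\rho_s$ in place of $p,q,\rho$ gives (ii). Letting $F$ increase to $S$, we obtain $\EE_\beta(e^{h|C_x|})\le\beta'/\beta$ for all $x$.
\end{proof}

\end{document}
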